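\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathcal O}\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}\newcommand{\pb}{\overline\partial}
\newcommand{\fs}{\mathfrak s}\newcommand{\fh}{\mathfrak h}
\newcommand{\tX}{\widetilde X}
\newcommand{\ip}[1]{\langle #1\rangle}\newcommand{\br}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[SKT structures on six-dimensional solvmanifolds]{SKT and generalized K\"ahler structures\\ on six-dimensional solvmanifolds}
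\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to finite coverings, the compact aspherical complex threefolds with virtually solvable fundamental group which carry an SKT metric. No invariance is assumed. We prove that the complex structure becomes invariant on a finite cover, and that this cover is a nilmanifold or a quotient of an almost nilpotent Lie group from one of four explicit families.

We then determine the six-dimensional solvmanifolds which admit an arbitrary generalized K\"ahler structure. They are finitely covered by a torus or by the product of an Inoue surface $S_M$ and a $2$-torus, and in the second case the structure is split.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold. A Hermitian metric on $X$ with fundamental form $\omega$ is \emph{SKT}, or \emph{pluriclosed}, if the $3$-form $H=d^c\omega$ is closed, where $d^c=i(\pb-\p)$ (see \cite{Bis}). By \cite{Gua}, a \emph{generalized K\"ahler structure} amounts to two SKT structures $(J_\pm,g)$ with the same metric and with $H_++H_-=0$. It is \emph{split} if $J_+$ and $J_-$ commute.

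The recent proofs of the Fino--Vezzoni conjecture \cite{RT,CZ,CM} show that a compact SKT manifold is K\"ahler as soon as it has a balanced metric. Much less is known about the non-K\"ahler ones. A main source of examples is given by solvmanifolds $\Gamma\backslash G$ with an \emph{invariant} complex structure, that is, one induced by a left-invariant structure on $G$.

In real dimension six, invariant SKT structures were studied on nilpotent Lie algebras in \cite{FPS}, in the presence of a closed $(3,0)$-form in \cite{FOU}, on almost abelian and almost nilpotent Lie algebras in \cite{FP1,FP2,FP3}, and for nilradicals of codimension two in \cite{BF}. A non-K\"ahler generalized K\"ahler solvmanifold was constructed in \cite{FT}, while nilmanifolds other than tori have no invariant generalized K\"ahler structure \cite{Cav}. Fino and Paradiso \cite{FP2} excluded invariant generalized K\"ahler structures in two of the three cases which arise on six-dimensional strongly unimodular almost nilpotent Lie algebras whose nilradical has one-dimensional commutator.

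These results concern Lie algebras, and they do not decide which \emph{manifolds} carry such structures. For complex surfaces there is no difference, because every complex structure on a four-dimensional solvmanifold is invariant \cite{Has}. The K\"ahler case is also understood \cite{BC}. In complex dimension three, however, even the torus has non-K\"ahler complex structures (see \cite{Cat}).

We show that in complex dimension three an SKT metric restores rigidity. \emph{Every compact aspherical SKT threefold with virtually solvable fundamental group has a finite cover which is biholomorphic to a solvmanifold with an invariant complex structure}, and we list the Lie algebras which occur (Theorem \ref{main}). This applies to every complex structure on every closed manifold homotopy equivalent to a six-dimensional solvmanifold.

In Section \ref{s2} we collect some weighted integral identities. They descend from the Bochner formula of Sampson \cite{Sam}, in the form given to it by Jost and Yau \cite{JY}. The intersection pairing defined by $\omega$ is also used in \cite{RT}.

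In Section \ref{s3} we show that exponential growth of the fundamental group produces an equivariant holomorphic map to the upper half-plane. The tools are Hermitian harmonic maps \cite{JY,Lub} and factorization arguments in the spirit of \cite{Bea,CT,Sim}.

In Section \ref{s4} we construct the other holomorphic coordinates and prove the classification. The use of twisted holomorphic forms and of Riemann--Roch in the last step is modelled on Inoue \cite{Ino}.

Finally, in Section \ref{s5} we classify the generalized K\"ahler examples up to finite coverings (Theorem \ref{gk}). In particular, a six-dimensional solvmanifold with any generalized K\"ahler structure has abelian nilradical. For groups with lattices this settles the six-dimensional case left open in \cite{FP2}, and it answers in dimension six a question recorded in \cite{BF}.

\section{SKT structures in complex dimension three}\label{s2}

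From now on $(X,\omega)$ is a compact connected SKT threefold, with universal cover $\tX$ and fundamental group $\Gamma$. For a character $\psi\colon\Gamma\to\C^*$, let $\C_\psi$ be the flat line bundle whose sections are the functions $g$ on $\tX$ with $\gamma^*g=\psi(\gamma)g$, and let $\OO_\psi$ be the associated holomorphic bundle. A smooth function $u$ on $\tX$ is \emph{$\psi$-affine} if $\gamma^*u-\psi(\gamma)u$ is constant for each $\gamma$. The forms $du$ represent $H^1(X,\C_\psi)$.

The operator $\Delta=\Lambda i\p\pb$ is elliptic of index zero. By \cite{Gau}, its image on functions is $\{g:\int g\,dm=0\}$ for a smooth positive probability measure $m$. We set $\deg\beta=\int\Lambda\beta\,dm$ for a $(1,1)$-form $\beta$, and $\deg[df]=\int\Delta f\,dm$ for $[df]\in H^1(X,\R)$. The Bott--Chern space $\B=H^{1,1}_{BC}(X,\R)$ carries the pairing
\[
\ip{\beta,\beta'}=\int_X\beta\wedge\beta'\wedge\omega .
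\]
For a complex $(1,1)$-form $A$ and a Hermitian metric $\theta$ one has
\begin{equation}\label{HR}
-A\wedge\overline A\wedge\theta=(|A|_\theta^2-|\Lambda_\theta A|^2)\,\theta^3/6 .
\end{equation}
If $\varphi$ is a $(1,0)$-form with values in a unitary $\C_\psi$ and $\p\pb\varphi=0$, then integrating $\p\pb(\varphi\wedge\overline\varphi)\wedge\omega$ gives
\begin{equation}\label{SKT}
\int\pb\varphi\wedge\overline{\pb\varphi}\wedge\omega=\int\p\varphi\wedge\overline{\p\varphi}\wedge\omega\ \ge 0 .
\end{equation}

We need a weighted version. Let $u$ be $\psi$-affine and let $\varrho>0$ satisfy $\gamma^*\varrho=|\psi(\gamma)|^{-2}\varrho$. Put $\mu=\p\log\varrho$ and
\[
M=i\p\pb u,\qquad L=\tfrac i2(\mu\wedge\pb u+\p u\wedge\overline\mu),\qquad
E=E(u)=i\p u\wedge\pb\bar u+i\p\bar u\wedge\pb u\ge0 .
\]
For a real $(1,1)$-form $\Theta$ write $\br{A,A'}_\Theta=-\int\varrho\,A\wedge\overline{A'}\wedge\Theta$ and $\br A_\Theta=\br{A,A}_\Theta$.

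\begin{lemma}\label{ident}
We have $\br L_\Theta=\frac14\int\varrho\, i\mu\wedge\overline\mu\wedge E\wedge\Theta$, and
\begin{align}
\br{M+L}_\Theta&=-\int\varrho\,\big(\tfrac14 i\mu\wedge\overline\mu+\tfrac12 i\p\pb\log\varrho\big)\wedge E\wedge\Theta&&\text{if }\p\pb\Theta=0,\label{I1}\\
\br M_\Theta&=\tfrac12\int i\p\pb\varrho\wedge E\wedge\Theta&&\text{if }d\Theta=0.\label{I2}
\end{align}
\end{lemma}
\begin{proof}
The first formula holds pointwise, since $\mu\wedge\mu=0$. Differentiation gives $i\p\pb E=-2M\wedge\overline M$ and
\[
i\p\pb(\varrho E)=i\p\pb\varrho\wedge E-2\varrho M\wedge\overline M-4\varrho\Re(M\wedge\overline L).
\]
Integrating this against $\Theta$ gives \eqref{I1}. For \eqref{I2}, integrate $\varrho\,i\p\pb E\wedge\Theta$ by parts twice.
\end{proof}

The next lemma is familiar from the theory of surfaces; compare \cite{CR}.

\begin{lemma}\label{hodge}
\begin{enumerate}
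\item[(i)] The pairing is negative definite on $\ker(\deg)\subset\B$. Hence, if $\kappa\ne0$ is isotropic and $\ip{\kappa,\beta}=0$, then $\ip{\beta,\beta}\le0$, with equality only for $\beta\in\R\kappa$.
\item[(ii)] Let $\psi$ be unitary and let $\alpha$ be a $\pb$-closed $(0,1)$-form with values in $\C_\psi$. If $\psi\neq1$, or if $\psi=1$ and $\deg\p\alpha=0$, then $\alpha$ is $\pb$-cohomologous to a closed form.
\item[(iii)] Taking real parts identifies the closed holomorphic $1$-forms with $W=\ker(\deg)\subset H^1(X,\R)$. Thus $W\neq H^1(X,\R)$ if and only if $b_1$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
A class of degree zero has a primitive representative, so (i) follows from \eqref{HR}. For unitary $\psi\neq1$, the maximum principle for $|g|^2$ shows that $\Delta$ is invertible on sections of $\C_\psi$. In both cases of (ii) we can therefore arrange $\Lambda\p\alpha=0$, and then $\p\alpha=0$ by \eqref{HR} and \eqref{SKT}. For (iii), apply this to $\alpha=\pb f$ with $\Delta f=0$.
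\end{proof}

We always represent elements of $W$ by these forms. For a $1$-form $a$ let $a^c=i(a^{0,1}-a^{1,0})$. If $da$ has type $(1,1)$ and $\beta$ is a closed $(1,1)$-form, Stokes' theorem gives
\begin{equation}\label{stokes}
\ip{da^c,\beta}=-\int a\wedge\beta\wedge H .
\end{equation}
It also gives $\int\Phi\wedge H=0$ when $\Phi$ is a closed $3$-form of pure type, and when $\Phi$ is the product of a closed $1$-form and a closed $(2,0)$- or $(0,2)$-form.

\begin{lemma}\label{odd}
Let $\deg[df]\ne0$ and $\kappa=[dd^cf]\in\B$. Let $R$ be a real $2$-form whose components of each type are closed.
\begin{enumerate}
\item[(i)] The class $\kappa$ is non-zero and isotropic, the map $H^1(X,\C)\to H^1(X,\OO)$ is onto, and all $d$-exact classes in $\B$ lie in $\R\kappa$.
\item[(ii)] If $a\in W$ and $R+df\wedge a$ is exact, then $[a\wedge a^c]\in\R\kappa$.
\item[(iii)] If $R$ is exact, then $R$ has type $(1,1)$ and $[R]\in\R\kappa$.
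\end{enumerate}
\end{lemma}
\begin{proof}
(i) Isotropy follows from \eqref{SKT}. By Lemma \ref{hodge}(ii), every $\pb$-closed $(0,1)$-form is the sum of a closed form, a multiple of $\pb f$ and a $\pb$-exact form. Apply this also to $t^{0,1}$ when $dt$ has type $(1,1)$.

(ii) We have $0=\int(R+df\wedge a)\wedge a^c\wedge H=-\ip{\kappa,a\wedge a^c}$, and $a\wedge a^c$ is isotropic.

(iii) We have $0=\int df\wedge R\wedge H=-\ip{\kappa,R^{1,1}}$. Write $R=dt$ and $2\pb t^{1,0}=R^{1,1}+iS$, with $S$ real and closed. Adding a multiple of $df$ to $t$, we get $\deg S=0$. Now \eqref{SKT} reads
\[
\ip{R^{1,1},R^{1,1}}+\ip{S,S}=4\int R^{2,0}\wedge\overline{R^{2,0}}\wedge\omega .
\]
Both terms on the left are non-positive by Lemma \ref{hodge}(i), so $R^{2,0}=0$.
\end{proof}

\section{Characters of the fundamental group}\label{s3}

We begin with two lemmas on first integrals. In both, $Y$ is a compact connected complex manifold.

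\begin{lemma}\label{key}
Let $\eta\ne0$ be a closed holomorphic $1$-form on $Y$. Let $h$ be a smooth non-constant plurisubharmonic function on $\{\eta\neq0\}$ with $dh\wedge\eta\wedge\bar\eta=0$. Then there is a non-constant holomorphic map $g\colon Y\to\mathbb P^1$ with $dg\wedge\eta=0$.
\end{lemma}
\begin{proof}
Let $P$ be the compact set of points near which $h$ is not bounded above. It is non-empty, since otherwise $h$ would extend to $Y$ and be constant.

Near $x\in P$ write $\eta=dz$ with $z(x)=0$, and $z=t^k$ where the germ $t$ is not a power. The Milnor fibres of $t$ are connected \cite[Chapter 3]{Dim}. Hence, off $\{t=0\}$, $h$ is a function of $t$ which is unbounded as $t\to0$. As $t$ is open, $P=\{z=0\}$ near $x$. These primitives therefore glue to a holomorphic function $z$ near $P$ with zero set $P$, and the nearby level sets of $z$ are compact.

Since $H^1(Y,\OO)$ is finite-dimensional, some non-constant polynomial in $1/z$ is the principal part of a meromorphic function $g$ with no other poles. It has no indeterminacy and is locally constant on those compact level sets.
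\end{proof}

\begin{lemma}\label{basic}
Let $f$ be a smooth function on $\widetilde Y$ such that $df$ descends to $Y$, and such that $T=-i\p\pb f$ is semipositive and not identically zero.
\begin{enumerate}
\item[(i)] A meromorphic function $g$ on $Y$ with $df\wedge dg\wedge d\bar g=0$ is constant.
\end{enumerate}
Suppose moreover that $f=\log\Im w$, where $w\colon\widetilde Y\to\HH$ is holomorphic and equivariant under a non-abelian group of real affine maps.
\begin{enumerate}
\item[(ii)] A meromorphic section $s$ of a flat line bundle with $ds\wedge dw=0$ is constant on $\widetilde Y$.
\item[(iii)] If $Y$ is a surface or an SKT threefold, no non-zero effective divisor has Bott--Chern class in $\R[T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise, resolution of $g$ and Stein factorization give a map with connected fibres onto a compact curve, and $df$ vanishes on the general fibre. The fundamental group of this fibre has finite index in that of a neighbourhood of any fibre. Hence $f$ descends locally to continuous superharmonic functions on the curve which differ by constants. Their common Laplacian has total mass zero, so $T=0$, a contradiction.

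(ii) Let $\chi$ be the linear part of the affine action. If $ds\neq0$, then $r=s\,dw/ds$ is a meromorphic section of $\OO_\chi$. By (i), the meromorphic function $dr/dw$ is constant, so $r=aw+b$. The group contains a non-trivial translation, so $a=0$. Since $\chi\neq1$, also $b=0$, which is absurd.

(iii) Such a divisor $D$ has a defining section whose squared norm $h$ satisfies $i\p\pb\log h=2\pi[D]-bT$. Since $T^2=0$, off $D$ we have $i\p\pb h\wedge T=h^{-1}i\p h\wedge\pb h\wedge T\ge0$. Integrating, against $\omega$ in dimension three, gives $\p h\wedge dw=0$. Moreover $e^{-bf}h=|s|^2$ for a holomorphic section $s$ of a flat bundle. By (ii), $s$ is constant, so $D=0$.
\end{proof}

\begin{proposition}\label{w}
Suppose that $\Gamma$ is solvable. Let $\psi$ be a non-unitary character with $\deg\log|\psi|\le0$, and let $0\ne[du_0]\in H^1(X,\C_\psi)$. Then the degree is negative and $\psi$ is real and positive. There is a holomorphic map $w=x+iy\colon\tX\to\HH$ with
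\[
\gamma^*w=\psi(\gamma)w+a(\gamma),\qquad a(\gamma)\in\R,
\]
and $[du_0]\in\C[dx]$. At most one such $\psi$ exists, and $\dim H^1(X,\C_\psi)=1$.
\end{proposition}
\begin{proof}
Let $\rho$ be the affine action of $\Gamma$ on $\C$ defined by $u_0$. Its image contains a non-trivial translation and a multiplier of modulus $\ne1$, so it is not virtually abelian. Put $\delta=-\deg\log|\psi|$. For $f$ with $[df]=\log|\psi|$ we use the weight $\varrho=e^{-2f}$.

\emph{Step 1: a harmonic map.} We find $f$, a $\psi$-affine $u$ with $[du]=[du_0]$, and a constant $k\ge0$, such that
\begin{equation}\label{harm}
\Lambda(M+L)=0,\qquad \Delta f+\tfrac k2\varrho\Lambda E=0 .
\end{equation}
These equations say that $U=(\sqrt k\,u,e^f)$ is a Hermitian harmonic map to the upper half-space $H^3$. Their solvability is an instance of the stability principle of \cite{Lub}; we give a direct proof.

Let $\mathcal K$ be the closed convex set of functions $f\in C^{2,\alpha}$ in the given class with $\Delta f\le0$, normalized at one point. For $u=u_0+e^fv$, the first equation is an inhomogeneous linear equation for a section $v$ of a unitary flat bundle, with operator $\Delta+\Delta f-|\p f|^2$. The potential is non-positive and not identically zero. Hence there is a unique solution $u_f$, and $e_f=\varrho\Lambda E(u_f)\not\equiv0$. If $\delta=0$, take $f$ harmonic and $k=0$.

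If $\delta>0$, define $\Phi\colon\mathcal K\to\mathcal K$ by $\Delta\Phi(f)=-\delta e_f/\int e_f\,dm$. This map is continuous and compact by the Schauder estimates. Let $\Delta f_0=-\delta$. By Schaefer's theorem, it suffices to bound the solutions of $f=(1-s)f_0+s\Phi(f)$, $0\le s\le1$. They satisfy
\[
\Delta f+\tfrac k2e_f=-(1-s)\delta
\]
for some $k\ge0$. So the Hermitian tension field of $U$ is a bounded constant multiple of the gradient of a Busemann function. The Bochner formula gives $\Delta|dU|^2\ge-C|dU|^2$, and hence $\sup|dU|\le C\int|dU|\,dm$ by \cite[Theorem 9.20]{GT}. Now $\int ke_f\,dm\le2\delta$, and $df$ is bounded in $L^1$ because $\Delta f$ is. Thus $dU$ is uniformly bounded. Interior estimates, applied after isometries of $H^3$, bound $f$ in $C^{2,\alpha}$. A fixed point of $\Phi$ is smooth and solves \eqref{harm} with $k>0$.

\emph{Step 2: pluriharmonicity.} Put $P=i\p\pb f+\frac k2\varrho E$ and $\varpi=i\p f\wedge\pb f+\frac k2\varrho E\ge0$. By \eqref{I1},
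\begin{equation}\label{samp}
\br{M+L}_\omega=\int\varrho\,(i\p\pb f-i\p f\wedge\pb f)\wedge E\wedge\omega .
\end{equation}
Together with \eqref{SKT} for $\p f$, this gives
\[
k\br{M+L}_\omega-\int P^2\wedge\omega=-\int\varpi^2\wedge\omega .
\]
Both terms on the left are non-negative by \eqref{HR} and \eqref{harm}. So $P=0$ and $\varpi^2=0$, and $M+L=0$ if $k>0$. If $k=0$, then \eqref{samp} gives $M+L=0$ and $\p f\wedge\pb f\wedge E=0$.

\emph{Step 3: the case $k=0$ is impossible.} Here $\eta=\p f$ is holomorphic. Where $\eta=dz\ne0$, $u$ is a function of $z$ with $u_{z\bar z}=u_z+u_{\bar z}$. The functions $V=e^{-f}u_z$ and $V=e^{-f}u_{\bar z}$ satisfy $V_{z\bar z}=V$. Thus $h=\varrho(|u_z|^2+|u_{\bar z}|^2)\not\equiv0$ satisfies $h_{z\bar z}\ge2h$, and Lemma \ref{key} applies.

We obtain a fibration of $X$ over a curve, with $du=0$ on the general fibre $F$. The normal subgroup $\rho(\pi_1F)$ fixes a point of $\C$ and hence its whole orbit, so it is trivial. Therefore $\rho$ factors through the orbifold fundamental group of the base. This group is a quotient of $\Gamma$, so it is solvable and hence virtually abelian, a contradiction.

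\emph{Step 4: the image is a plane.} Now $U$ is pluriharmonic and $\p U$ has rank at most one. As in \cite{Sam,CT}, $\p U$ is a holomorphic section of $\Omega^1\otimes U^*T_\C H^3$. Off its analytic zero set, $U$ factors locally through a holomorphic submersion and a harmonic map of a disc.

We claim that no non-zero $q\in H^0(X,S^2\Omega^1)$ is locally pulled back from these discs. Otherwise write $q=dz^2$ where $q\ne0$. The energy density $h=\varpi/(i\,dz\wedge d\bar z)$ is subharmonic in $z$. By the Bochner formula it is constant only if $U$ maps into a geodesic, and $\rho(\Gamma)$ preserves no geodesic. On a resolution of a component of $\{\alpha\in T^*X:\alpha^2=q\}$, the form $\sqrt q$ is closed and holomorphic. There Lemma \ref{key} contradicts Lemma \ref{basic}(i).

The claim applies first to the Hopf differential of $U$, so the discs are mapped conformally and minimally. It then applies to the $(2,0)$-part of their second fundamental form. Indeed, this is holomorphic by the Codazzi equation, and it extends to $X$ because it is bounded by $|\nabla dU|$. Hence $U$ maps holomorphically into an oriented totally geodesic plane which is invariant under $\Gamma$. The plane is vertical, since it is preserved by a translation. This gives $w$.

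If $w'$ arises from another character or class, the exact forms $i\p\pb\log\Im w$ and $i\p\pb\log\Im w'$ are orthogonal by Lemma \ref{odd}(i). So $dw\wedge dw'=0$, and $dw'/dw$ is constant by Lemma \ref{basic}(ii).
\end{proof}

\section{Classification in real dimension six}\label{s4}

We describe a Lie algebra by the differentials of a coframe $e^1,\dots,e^6$. For the almost nilpotent ones we keep the names used in \cite{FP2}.

\begin{theorem}\label{main}
Let $X$ be a compact aspherical complex threefold with virtually solvable fundamental group. If $X$ admits an SKT metric, then a finite unramified cover of $X$ is biholomorphic to a solvmanifold with an invariant complex structure, whose Lie algebra is one of the following:
\begin{itemize}
\item[] $\R^6$,\quad $\fh_8=(0,0,0,0,0,e^{12})$,\quad $\fh_2=(0,0,0,0,e^{12},e^{34})$,
\item[] $\fh_4=(0,0,0,0,e^{12},e^{14}+e^{23})$,\quad $\fh_5=(0,0,0,0,e^{13}-e^{24},e^{14}+e^{23})$,
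\item[] $\mathfrak a^p=(e^{16},-\frac12e^{26}+pe^{36},-pe^{26}-\frac12e^{36},0,0,0)$, $p\ne0$,
\item[] $\fs_{4.6}\oplus\R^2=(e^{23},e^{26},-e^{36},0,0,0)$,
\item[] $\fs_{6.158}=(e^{24}+e^{35},0,e^{36},0,-e^{56},0)$,
\item[] $\fs^a_{6.164}=(e^{24}+e^{35},ae^{26},e^{56},-ae^{46},-e^{36},0)$, $a>0$.
\end{itemize}
\end{theorem}

We first record three tools. By Malcev theory \cite[Chapter II]{Rag}, a finitely generated subgroup of a simply connected nilpotent Lie group whose image spans the abelianization has Hirsch length at least the dimension. Equality holds exactly when it is a lattice. We call this the \emph{lattice criterion}.

\begin{lemma}\label{iso}
A holomorphic homotopy equivalence $h\colon X\to Y$ of compact complex threefolds is a biholomorphism.
\end{lemma}
\begin{proof}
The map has degree one, so it is a modification. Its exceptional divisor $D$ has image of codimension at least two. Then $H^1(X\setminus D)=H^1(Y)=H^1(X)$. By the Gysin sequence, the components of $D$ are linearly independent in $H_4(X,\R)$. They are killed by $h_*$, so $D$ is empty.
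\end{proof}

\begin{lemma}\label{fib}
Let $X$ be aspherical and let $\pi\colon X\to S$ be a holomorphic map to a compact aspherical surface. Suppose that $\pi_*$ is onto with kernel $\Z^2$. Then the general fibre $F$ is connected, $F\to K(\Z^2,1)$ has degree $\pm1$, and $\Gamma$ acts on $\Z^2$ through a finite group.
\end{lemma}
\begin{proof}
Let $X_1=\tX/\Z^2$. The lift $X_1\to\widetilde S$ is proper. By the Hochschild--Serre spectral sequence with coefficients in $\Z[\pi_1S]$, it induces an isomorphism on $H^4_c$. Thus a regular fibre generates $H_2(X_1,\Z)=\Z$. Its components are homologous, because monodromy permutes them transitively, so it is connected.

It follows that $H^1(\Z^2,\Z)$ is a local subsystem, with solvable monodromy, of the polarized variation of Hodge structure $H^1(F,\Z)$. The connected algebraic monodromy group of such a variation is semisimple \cite[\S4.2]{Del}. The proof rests on the theorem of the fixed part, which holds over Zariski open subsets of compact complex spaces \cite[\S7]{Sch}. So the subsystem has finite monodromy.
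\end{proof}

Let $X$ be as in Theorem \ref{main}. By \cite{Bie}, $\Gamma$ is virtually polycyclic of Hirsch length six. After passing to a finite cover, $\Gamma/N$ is free abelian, where $N$ is the maximal nilpotent normal subgroup. The action of $\Gamma$ on $\Gamma/N$ and on the lower central quotients of $N$ defines six characters, the \emph{weights}. They take values in algebraic units and are permuted by $\operatorname{Aut}(\C)$. After another finite cover, we may assume:
\begin{equation}\label{neat}
\text{the values of the weights generate a torsion-free subgroup of }\C^*.
\end{equation}
For a non-trivial character $\psi$ of $\Gamma/N$ we have $H^1(X,\C_\psi)=\operatorname{Hom}_\Gamma(N,\C_\psi)$. This is non-zero exactly when $\psi$ is a weight of $N^{ab}$.

Suppose that $\Gamma$ is not nilpotent. Each Galois orbit of non-trivial weights of $N^{ab}$ has product $1$, and by Kronecker's theorem it contains a non-unitary character. By Proposition \ref{w}, it contains a character of negative degree. Hence there is just one such orbit,
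\[
\chi=\chi_0,\ \chi_1,\dots,\chi_{d-1},\qquad d\ge2,
\]
where $\deg\log\chi<0$, and each other $\chi_j$ is unitary or has $\deg\log|\chi_j|>0$. Let $w=x+iy$ be the map associated with $\chi$, and put
\[
f=\log y,\qquad T=i\p f\wedge\pb f=-i\p\pb f,\qquad \kappa=[dd^cf]=-2[T].
\]
Then $b_1$ is odd, and counting weights gives $d+b_1\le6$. We distinguish three cases:
\begin{enumerate}
\item $\Gamma$ is nilpotent;
\item $d$ is even, so $(d,b_1)\in\{(2,1),(2,3),(4,1)\}$;
\item $d$ is odd, so $(d,b_1)\in\{(3,1),(3,3),(5,1)\}$.
\end{enumerate}
If $b_1=3$ in case (2) or (3), we fix a closed holomorphic $1$-form $\eta\neq0$ and put $\Xi=i\eta\wedge\bar\eta$. Then $\eta\wedge dw\not\equiv0$, since otherwise $\eta/dw$ would be a non-zero constant section of $\OO_{\chi^{-1}}$ by Lemma \ref{basic}(ii). Thus
\begin{equation}\label{TXi}
\ip{T,\Xi}>0 .
\end{equation}

\subsection{Case (1)}
Let $G$ be the Malcev completion of $\Gamma$. An equivariant map from $\tX$ to a simply connected quotient group of $G$ lifts to an equivariant map $\tX\to G$, because the fibres are contractible. The lift induces a homotopy equivalence $X\to\Gamma\backslash G$, which is in particular surjective. We have $2\le b_1\le6$. If $b_1=6$, the Albanese map is biholomorphic by Lemmas \ref{hodge}(iii) and \ref{iso}. Otherwise the cup product $\Lambda^2H^1\to H^2$ has a kernel.

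\emph{The value $b_1=2$ is impossible.} Let $\eta\ne0$ be closed and holomorphic. Then $\Xi=i\eta\wedge\bar\eta=dt$, where $t$ is pulled back from an invariant form on $G$. As $G$ has dimension six, it is not two-step. So $t\wedge a$ is exact for some $0\ne a\in W$, and $t\wedge\Xi$ is exact.

By \eqref{SKT} and \eqref{stokes}, $dt^c$ is isotropic and orthogonal to $\Xi$. Thus $dt^c=c\,\Xi+dd^cg$. The closed form $a'=t^c-ct-d^cg$ satisfies $[d(a')^c]=-(1+c^2)[\Xi]$ in $\B$. It therefore has non-zero degree, and $b_1$ is odd.

\emph{The values $b_1=3,5$.} Choose $[df]$ of non-zero degree, and a non-zero element $R+df\wedge a$ in the kernel of the cup product, with $R\in\Lambda^2W$ and $a\in W$. We claim that $[i\eta\wedge\bar\eta]\in\R[dd^cf]$ for some closed holomorphic $\eta\ne0$. If $a\ne0$, this is Lemma \ref{odd}(ii). If $a=0$, then $R$ is isotropic of type $(1,1)$ by Lemma \ref{odd}(iii). Two independent closed holomorphic forms have non-zero wedge product, by the Castelnuovo--de Franchis argument. Since there are at most two of them, $R=\pm i\eta\wedge\bar\eta$.

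After rescaling $f$ and adding a function on $X$, we have $dd^cf=i\,dz\wedge d\bar z$, where $dz=\eta$. So $\frac12|z|^2-f=\Im\zeta$ with $\zeta$ holomorphic. The group $\Gamma$ acts on $(z,\zeta)$ through the nilpotent group
\[
G_4:\quad(z,\zeta)\mapsto(z+p,\ \zeta+i\bar pz+r),\qquad p,r\in\C,
\]
which is simply transitive on $\C^2$. The image of $\Gamma$ spans the abelianization of $G_4$. If $b_1=5$, adjoin a primitive of a second holomorphic form. The lattice criterion and Lemma \ref{iso} give $X\cong\Gamma\backslash(G_4\times\C)$, with Lie algebra $\fh_8$.

If $b_1=3$, then $G\to G_4$ is an isomorphism on abelianizations and has a kernel. By the five-term sequence, a non-zero class in $H^2(\mathfrak g_4)$ becomes exact on $X$. With $\varphi=d\zeta-i\bar z\,dz$, it is represented by $R=\Re(c\,\varphi\wedge\eta+c'\varphi\wedge\bar\eta)$. Here $\varphi\wedge\eta\not\equiv0$, since $\tX\to G_4$ is onto. Lemma \ref{odd}(iii) gives $c=0$ and $\ip{R,R}=0$, whence $c'=0$, a contradiction.

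\emph{The value $b_1=4$.} Lemma \ref{fib} applies to the Albanese map $\pi\colon X\to A$. The action on $\Z^2$ is finite and unipotent, hence trivial. A non-zero class of $H^2(A)$ vanishes on $X$, and so does the volume class. Thus $F$ is null-homologous, and it has genus one by adjunction. By the theorem of the fixed part, there is a class $\phi\in H^1(X_1,\C)$ which spans $H^{1,0}(F)$ for all smooth fibres.

We show that its image $\alpha$ in $H^1(X_1,\OO)=H^0(\C^2,R^1\pi_*\OO)$ vanishes. For $s\in\C$, the line bundle $\exp(s\alpha)$ is trivial on the smooth fibres. The reflexive hull of its direct image is a trivial line bundle. So $\exp(s\alpha)$ is represented by a divisor lying over the critical values of $\pi$. Over a bounded ball there are only countably many such divisors, and the integral $H^1$ is countable. Hence $\alpha$ vanishes over each ball.

Therefore $\phi=[d\zeta]$ with $\zeta$ holomorphic on $\tX$, and each $\gamma^*\zeta-\zeta$ descends to $\C^2$. This gives a holomorphic homotopy equivalence from $X$ to a principal elliptic bundle over $A$, which is biholomorphic by Lemma \ref{iso}. By Hodge theory on $A$, the bundle has a connection form $\varphi$ of type $(1,0)$ with constant curvature. Hence $X$ is a nilmanifold with an invariant complex structure. By symmetrization \cite{Uga} and \cite{FPS}, its Lie algebra is $\fh_2$, $\fh_4$ or $\fh_5$.

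\subsection{Case (2)}
If $d=2$, then $\chi_1=\chi^{-1}$. If $d=4$, then $\Gamma/N=\Z$, and $N^{ab}$ has rank four because $b_1=1$. So $[N,N]$ has rank one and trivial weight. The commutator is an invariant rational $2$-form on $N^{ab}$, non-degenerate by irreducibility. Thus the orbit is $\{\chi^{\pm1},\psi^{\pm1}\}$, and $\psi$ is unitary because neither $\psi$ nor $\psi^{-1}$ has negative degree. By Lemma \ref{hodge}(ii), after possibly inverting $\psi$, a generator of $H^1(X,\C_\psi)$ is a closed holomorphic form $\eta$. Again we put $\Xi=i\eta\wedge\bar\eta$. If $(d,b_1)=(2,1)$ we put $\Xi=0$.

In all cases choose a real $\chi^{-1}$-affine function $u$ with $[du]\ne0$. Since $y$ is pluriharmonic and $d^cy=-dx$, the form
\begin{equation}\label{Ups}
\Upsilon=dd^c(yu)=dx\wedge du+d(y\,d^cu)
\end{equation}
descends to $X$. Formula \eqref{I1} with $\varrho=y^2$ says that $\ip{\Upsilon,\Upsilon}=0$.

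\begin{lemma}\label{rel}
There is $c\in\R$ such that $[\Upsilon+c\,\Xi]\in\R\kappa$.
\end{lemma}
\begin{proof}
If $d=4$, the commutator form is a combination of $dx\wedge du$ and $\Xi$ with non-zero coefficients. It is exact on $X$, so Lemma \ref{odd}(i) applies.

If $(d,b_1)=(2,3)$, let $\Gamma_1$ be the image of $\Gamma$ in $\operatorname{Aff}(\R)\times H_1(X,\R)$. It has Hirsch length five, and $\Gamma$ is a central extension of $\Gamma_1$ by $\Z$. The real extension class is non-zero, since $b_1=3$. It lies in $\R[dx\wedge du]\oplus\Lambda^2H^1$. So a non-trivial combination $c'\Upsilon+c\,\Xi+df\wedge a$, with $a\in W$, is exact. Lemma \ref{odd} and \eqref{TXi} give first $a=0$ and then $c'\ne0$.

If $(d,b_1)=(2,1)$, then $N$ has Hirsch length five and $N^{ab}$ has rank two or four. In rank two, $dx\wedge du$ is exact, being the commutator form of the Heisenberg quotient. In rank four, $\dim H^1(X,\C_\chi)=1$ forces a Jordan block. Then $df\wedge dx$ is exact in $\C_\chi$ by the Wang sequence. So $\ip{\kappa,\Upsilon}=0$ by \eqref{stokes}, and Lemma \ref{hodge}(i) applies.
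\end{proof}

For a real function $g$ on $X$, adding $g/y$ to $u$ changes $\Upsilon$ by $dd^cg$. So we may assume $\Upsilon+c\,\Xi=m\,dd^cf$ with $m\in\R$. Writing $\eta=dz$, we find a holomorphic function $\zeta$ on $\tX$ with
\[
\Im\zeta=yu+\tfrac c2|z|^2-m\log y .
\]
The group $\chi(\Gamma)$ is infinite cyclic, so the character of $\eta$ is $\chi^{i\vartheta}$ for some $\vartheta\in\R$, with $\vartheta=0$ if $d=2$. Hence $\Gamma$ acts on $(w,z,\zeta)$ through the group $G$ of maps
\[
(w,z,\zeta)\mapsto\Big(e^sw+a,\ e^{i\vartheta s}(z+p),\ \zeta+bw+ic\bar pz+\tfrac{ic}2|p|^2-ims+r\Big),
\]
where $s,a,b,r\in\R$ and $p\in\C$. This group is simply transitive on $\HH\times\C^2$. Its nilradical is $\{s=0\}$, whose abelianization has coordinates $(a,b,p)$.

Suppose $(d,b_1)\neq(2,1)$. The image of $\ker\chi$ spans this abelianization, because $dx$, $du$, $\Re\eta$ and $\Im\eta$ have independent periods on $\ker\chi$. As $\ker\chi$ is torsion-free of Hirsch length five, the lattice criterion shows that $\Gamma$ embeds as a lattice in $G$. By Lemma \ref{iso}, $X\cong\Gamma\backslash G$. The Lie algebra is $\fs_{4.6}\oplus\R^2$ if $c=0$, it is $\fs_{6.158}$ if $d=2$ and $c\ne0$, and it is some $\fs^a_{6.164}$ if $d=4$.

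Suppose $(d,b_1)=(2,1)$, and omit $z$ and $p$. For either rank of $N^{ab}$, the weights of $N$ are $\chi,\chi,\chi^{-1},\chi^{-1},1$. The image of $N$ has rank two in the $(a,b)$-plane, since $\dim H^1(X,\C_\chi)=1$, and rank one on the $r$-axis. So the image of $\Gamma$ is a lattice, and $(w,\zeta)$ maps $X$ to a compact quotient of $\HH\times\C$. The kernel on fundamental groups is $\Z^2$, with weights $\chi^{\pm1}$. This contradicts Lemma \ref{fib}.

\subsection{Case (3)}
Since $d$ is odd, inversion does not preserve the orbit of $\chi$. So no $\chi_j$ is unitary, and $\chi_i\chi_j\ne1$ for all $i,j$.

If $(d,b_1)=(3,1)$, then $N^{ab}$ has rank three and its rational exterior square is irreducible. So $N$ cannot have Hirsch length five, and this case does not occur.

\begin{lemma}
The case $(d,b_1)=(5,1)$ does not occur.
\end{lemma}
\begin{proof}
Here $\Gamma=\Z^5\rtimes\Z$ and $b_2=b_3=0$. Hence $\chi(X,\OO)=c_1c_2/24=0$ and $h^{0,3}=0$. Also $h^{0,1}=1$ by Lemma \ref{odd}(i). Therefore $h^{0,2}=0$, and we can write $2\p\omega=dA$ with $A^{0,2}=0$. The real form $A+\overline A-2\omega$ is closed, so it equals $dt$. Then $A^{1,1}-\pb t^{1,0}$ is $\pb$-closed and has the form $\omega+iS$ with $S$ real.

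Let $\omega_\lambda=\omega+\lambda T$ for $\lambda>0$. As $T$ has positive degree for $\omega_\lambda$, some form $S_\lambda=S+c_\lambda T+dd^cg_\lambda$ is $\omega_\lambda$-primitive. The Dolbeault class of $\omega_\lambda+iS_\lambda$ does not depend on $\lambda$, because $T$ is $\pb$-exact. Thus
\[
\Re\int(\omega+iS)^3=\int\omega_\lambda^3-3\int S_\lambda^2\wedge\omega_\lambda\ge3\lambda\int T\wedge\omega^2
\]
for all $\lambda$, which is absurd.
\end{proof}

There remains $(d,b_1)=(3,3)$. Now $\Gamma$ is an extension of $\Z^3$ by a group $\Z^3$ with weights $\chi,\chi_1,\chi_2$. We shrink the metric along the fibres of $(w,\int\eta)$. The estimates are arranged so that these fibres may be singular and non-compact.

\begin{lemma}\label{adia}
We have $|\chi_1|=|\chi_2|=\chi^{-1/2}$ and $\chi_2=\overline{\chi_1}$. For $j=1$ or $j=2$, the bundle $K_X\otimes\OO_{\chi\chi_j}$ has a non-zero holomorphic section.
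\end{lemma}
\begin{proof}
Fix $\psi\in\{\chi_1,\chi_2\}$ and write $\eta=dz$. Since $H^1(X,\R)=\R[df]\oplus W$, there is a weight for $\psi$ of the form $\varrho=y^pe^{2\Re(cz)}$, with $p>0$ and $c\in\C$. Then $\mu=p\,\p f+c\eta$ and $i\p\pb\log\varrho=-pT$. Fix $s>0$ and put
\[
\Theta=sT+\Xi,\qquad\theta=\theta_\varepsilon=\Theta+\varepsilon\omega,\qquad \mathcal E(u)=\int\varrho E(u)\wedge T\wedge\Xi .
\]
The metrics $\theta$ are SKT, and $|\p f|_\theta$ and $|\eta|_\theta$ are bounded independently of $\varepsilon$.

Let $u$ range over a fixed non-zero class in $H^1(X,\C_\psi)$, and let $du'$ be a non-zero class for the other character. The integral $\int du\wedge du'\wedge dx\wedge df\wedge\Xi$ is a non-zero cup product, and $dx\wedge df=2yT$. By the Cauchy--Schwarz inequality, $\mathcal E_0=\inf\mathcal E>0$.

\emph{Step 1.} We find $\varepsilon_k\to0$ and $u_k$ such that, with $\theta=\theta_{\varepsilon_k}$,
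\begin{equation}\label{seq}
\mathcal E(u_k)\to\mathcal E_0,\qquad\int\varrho E(u_k)\wedge\varepsilon_k\omega\wedge\theta\to0,\qquad\int\varrho\,|\Lambda_\theta i\p\pb u_k|^2\theta^3\to0 .
\end{equation}
For a section $g$ of $\C_\psi$ let $\|g\|_\varepsilon^2=\int\varrho\,(E(g)\wedge\theta^2+|g|^2\theta^3)$. Since $\Theta^2\wedge\omega>0$ almost everywhere, Rellich's theorem gives, for each $\delta>0$,
\[
\int\varrho|g|^2\omega^3\le\delta\int\varrho E(g)\wedge\omega^2+C_\delta\int\varrho|g|^2\Theta^2\wedge\omega .
\]
Now $\theta^2\ge\varepsilon^2\omega^2$ and $\theta^3\ge\varepsilon\Theta^2\wedge\omega$. So, uniformly in $g$ as $\varepsilon\to0$,
\begin{equation}\label{ehr}
\varepsilon^2\int\varrho|g|^2\omega^3\le o(1)\|g\|^2_\varepsilon .
\end{equation}
The bounds on $\mu$ and $T$ give
\[
i\p\pb(\varrho|g|^2)\wedge\theta^2\ge\varrho\big(2\Re(\bar g\,i\p\pb g)+\tfrac12E(g)\big)\wedge\theta^2-C\varrho|g|^2\theta^3 .
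\]
Since $\p\pb\theta^2=2\varepsilon^2\p\omega\wedge\pb\omega$, the integral of the left side is $o(1)\|g\|^2_\varepsilon$. Hence, for a large fixed $K$ and small $\varepsilon$,
\begin{equation}\label{coer}
\Re\int\varrho\,\bar g\,(Kg\,\theta^3-i\p\pb g\wedge\theta^2)\ge\tfrac18\|g\|_\varepsilon^2 .
\end{equation}
The operator in \eqref{coer} has index zero. So for each $u_0$ we can solve $i\p\pb(u_0+g)\wedge\theta^2=Kg\,\theta^3$.

Choose $u_0$ with $\mathcal E(u_0)\le\mathcal E_0+\delta^2$. As $\varrho\,\Theta^2$ is closed, $\int\varrho\bar g\,i\p\pb u_0\wedge\Theta^2$ is a fixed multiple of the polarization $\mathcal E(u_0,g)$. By the choice of $u_0$ it is at most $C\delta\|g\|_\varepsilon$ in modulus. By \eqref{ehr}, replacing $\Theta^2$ with $\theta^2$ changes it by $o(1)\|g\|_\varepsilon$. Now \eqref{coer} gives $\limsup_{\varepsilon\to0}\|g\|_\varepsilon\le C\delta$. Taking $u=u_0+g$, with $\delta\to0$ and $\varepsilon$ small depending on $u_0$, proves \eqref{seq}.

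\emph{Step 2.} From now on $M,L,E$ refer to $u_k$, and $\|\cdot\|$ is the $L^2$ norm defined by $\varrho$ and $\theta$. At a point, take a $\theta$-unitary frame which diagonalizes $\varepsilon\omega$, with eigenvalues $a_j\le1$, and whose third vector is killed by $dw$ and $\eta$. Then $\mu_3=0$, so
\[
|\Lambda_\theta L|^2+|L\wedge\varepsilon\omega|_\theta^2\le C\big(E_{1\bar1}+E_{2\bar2}+(a_1+a_2)E_{3\bar3}\big)\le C'\,\frac{E\wedge\varepsilon\omega\wedge\theta}{\theta^3}.
\]
Thus $\|\Lambda_\theta L\|$ and $\|L\wedge\varepsilon\omega\|$ tend to zero. By \eqref{HR} and \eqref{I1} for $\theta$,
\[
\|M+L\|^2\longrightarrow\tfrac14\big(2p-p^2-s|c|^2\big)\mathcal E_0 .
\]
This is non-negative for every $s>0$, so $c=0$.

By Lemma \ref{ident} and \eqref{seq}, both $\br L_{\varepsilon\omega}$ and $\br{M+L}_{\varepsilon\omega}$ tend to zero. Also $\br{M,L}_{\varepsilon\omega}=o(1)\|M\|$. Hence $\br M_{\varepsilon\omega}=o(1)(1+\|M\|)$. Adding \eqref{I2} for the closed form $\Theta$, we obtain
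\[
\|M\|^2\longrightarrow\tfrac12\,p(p-1)\,\mathcal E_0 .
\]
So $p\ge1$. The exponents of $\chi_1$ and $\chi_2$ add up to $2$, because $\chi\chi_1\chi_2=1$. Therefore $p=1$ and $\|M\|\to0$. By \eqref{neat}, distinct weights of equal modulus are not both real, so $\chi_2=\overline{\chi_1}$.

\emph{Step 3.} Consider the twisted $(3,0)$-forms $dw\wedge\eta\wedge\p u_k$ and $dw\wedge\eta\wedge\p\bar u_k$. The sum of their squared $L^2$ norms is a fixed multiple of $\mathcal E(u_k)$. Their $\pb$-derivatives have $L^2$ norm at most $C\|M\|$ for $\theta$. The same holds for $\omega$, since $\theta\le C\omega$ and the $L^2$ norm of a $(3,1)$-form decreases when the metric increases. By ellipticity, a subsequence converges in $L^2$ to a pair of holomorphic sections, not both zero.
\end{proof}

We may assume $j=1$, so that $K_X\otimes\OO_{\chi\chi_1}$ is associated with an effective divisor, possibly zero.

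\begin{lemma}\label{van}
$H^1(X,\OO_{\chi_1})=0$.
\end{lemma}
\begin{proof}
We first describe the divisors. We have $H^2(X,\R)=\Lambda^2H^1$, so $\B=\R[T]\oplus\R[\Xi]$ by Lemma \ref{odd} and \eqref{TXi}. An irreducible divisor $D$ has class $a[\Xi]+b[T]$ with $a\ne0$, by Lemma \ref{basic}(iii). If one exists, then $W$ is a rational subspace. Then $\eta$ defines a map $\pi\colon X\to C$ with connected fibres. As $\Gamma$ is solvable, $C$ is elliptic and there are no multiple fibres.

Lemma \ref{basic}(iii) on a general fibre $F$ shows that $D\cap F=\emptyset$. So $\ip{D,\Xi}=0$ and $b=0$. Any two divisors are therefore orthogonal, and distinct irreducible ones are disjoint. Thus either $X$ has no divisors, or every divisor is pulled back by $\pi$.

Next, $\chi(X,\OO)=c_1c_2/24=0$. In the first case $c_1=0$ rationally. In the second case $c_1c_2$ is a multiple of $c_2(F)=12\chi(F,\OO)$. The surface $F$ is non-K\"ahler, since $T$ is exact, so $\chi(F,\OO)\ge0$ \cite{BHPV}. On the other hand $h^{0,1}(F)\ge1$, and $p_g(F)=0$ by Lemma \ref{basic}(iii). So $\chi(F,\OO)=0$.

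Let $\psi\ne1$ be unitary. Then $H^0(\OO_\psi)=0$, and $H^1(\OO_\psi)=0$ by Lemma \ref{hodge}(ii), since $H^1(X,\C_\psi)=0$. The class of $K_X\otimes\OO_{\psi^{-1}}$ has a non-zero $[T]$-component, so this bundle has no sections and $H^3(\OO_\psi)=0$. By Riemann--Roch, all the cohomology of $\OO_\psi$ vanishes.

Take $\psi=\chi_2/\chi_1=(\chi\chi_1^2)^{-1}$. If there are no divisors, Serre duality gives $H^1(\OO_{\chi_1})^*=H^2(\OO_\psi)=0$. Otherwise it gives $H^1(\OO_{\chi_1})^*=H^2(\OO_\psi\otimes\pi^*\mathcal L)$ for a line bundle $\mathcal L$. Since $\ker\psi=\ker\chi$, the character $\psi$ does not factor through $\pi_1C$. So $\OO_\psi\otimes\pi^*P$ has no cohomology for any $P\in\operatorname{Pic}^0C$. By the Leray sequence, the same is true of each $R^q\pi_*\OO_\psi\otimes P$. A coherent sheaf on an elliptic curve with this property is zero, because its Fourier--Mukai transform is zero. The lemma follows.
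\end{proof}

By Lemma \ref{van}, a generator of $H^1(X,\C_{\chi_1})$ is $d\zeta$ with $\zeta$ holomorphic. The group $\chi(\Gamma)$ is cyclic, since it consists of units of a complex cubic field. So $\Gamma$ acts through a simply transitive group
\begin{equation}\label{SM}
(w,\zeta,z)\mapsto\big(e^sw+a,\ e^{(-\frac12+ip)s}\zeta+b,\ z+r\big),\qquad s,a\in\R,\ b,r\in\C,
\end{equation}
with Lie algebra $\mathfrak a^p$. The lattice criterion and Lemma \ref{iso} apply as in case (2). This completes the proof of Theorem \ref{main}. \qed

\begin{example}
Each family in Theorem \ref{main} occurs. For the nilpotent ones see \cite{FPS}. The products of an elliptic curve with the Inoue surfaces $S_M$ and $S^+$ give $\mathfrak a^p$ and $\fs_{4.6}\oplus\R^2$. The last two families have SKT structures by \cite[Section 4.2]{FP2}. Lattices arise by letting a power of a matrix in $\operatorname{Sp}(4,\Z)$ act on the five-dimensional integral Heisenberg group. For $\fs_{6.158}$ take the sum of a hyperbolic block and the identity. For $\fs^a_{6.164}$ take a matrix whose characteristic polynomial is the Salem polynomial $t^4-t^3-t^2-t+1$.
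\end{example}

\section{Generalized K\"ahler structures}\label{s5}

Theorem \ref{main} applies to both complex structures of a generalized K\"ahler structure. It identifies them with invariant structures by possibly different diffeomorphisms, and it says nothing about the metric. We therefore need obstructions which do not assume invariance. In the next two propositions $X$ is the cover constructed in Section \ref{s4}, which depends only on the fundamental group.

\begin{proposition}\label{sign}
If the Lie algebra is $\fh_8$, $\fs_{4.6}\oplus\R^2$, $\fs_{6.158}$ or $\fs^a_{6.164}$, then no two SKT structures on the smooth manifold $X$ satisfy $[H_+]+[H_-]=0$.
\end{proposition}
\begin{proof}
The nilradical has one-dimensional commutator, which is central. So $X$ is a circle bundle over a five-dimensional solvmanifold $Y$, and up to homotopy this bundle is determined by $\Gamma$. Let $t$ be a connection form. For $\nu\in H^3(Y,\R)$ consider the ratio
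\[
r(H)=\int_XH\wedge\nu\ \Big/\int_Xt\wedge dt\wedge\nu .
\]
The denominator is the cup product of $\nu$ with the Euler class. The sign of $r(H)$ does not change if $t$ or $\nu$ is rescaled, or if the orientation is reversed. We show that, for a topologically defined $\nu$, this sign is the same for all SKT structures.

In the three non-nilpotent cases take $\nu=df\wedge\Xi$. It spans $\Lambda^3H^1$ if $d=2$, and $H^1\cup H^1(\C_\psi)\cup H^1(\C_{\psi^{-1}})$ if $d=4$. By \eqref{Ups}, we may take $t=m\,d^cf-y\,d^cu$, so that $dt=dx\wedge du+c\,\Xi$. Then
\[
t\wedge dt\wedge\nu=-du\wedge d^cu\wedge dx\wedge dy\wedge\Xi<0,\qquad\int H\wedge\nu=-2\ip{T,\Xi}<0
\]
by \eqref{stokes}. Thus $r(H)>0$.

For $\fh_8$ take $t=d^cf$, so that $dt=i\eta\wedge\bar\eta$. Take $\nu=df\wedge i\eta'\wedge\bar\eta'$, where $\eta'$ is a second holomorphic form. The denominator is negative, and the numerator is $\ip{i\eta\wedge\bar\eta,i\eta'\wedge\bar\eta'}>0$. Both vanish on $\eta\wedge\Lambda^2H^1$ and its conjugate, by \eqref{stokes} and the sentence following it. So the ratio is the same for every $\nu\in\Lambda^3H^1$ for which it is defined, and $r(H)<0$.
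\end{proof}

\begin{proposition}\label{nil}
If the Lie algebra is $\fh_2$, $\fh_4$ or $\fh_5$, then $X$ has no generalized K\"ahler structure.
\end{proposition}
\begin{proof}
The structure $J_+$ has an invariant coframe $\eta_1,\eta_2,\varphi$ with $d\eta_j=0$. The form $F=d\varphi$ is a constant form on the base torus, with independent real and imaginary parts. Let $Z$ be the vertical holomorphic vector field with $\varphi(Z)=1$.

The matrix of $F^{1,1}$ is non-degenerate. Indeed, if $F^{1,1}=\eta\wedge\bar\eta'$, then \eqref{SKT} forces $\eta\wedge\eta'=0$ and $F^{2,0}=0$. Then $F$ would be a multiple of a real form. Non-zero constant forms on the base are not $\pb$-exact. It follows that the holomorphic vector fields on $X$ are the multiples of $Z$, and that $\eta_1,\eta_2$ span the holomorphic $1$-forms.

By \cite{Bis,Gua}, the metric connection with torsion $-H_+$ makes $TX\otimes\C$ a holomorphic bundle $Q$. Identifying $T^{0,1}$ with $\Lambda^{1,0}$ by the metric, we have
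\[
Q=T^{1,0}\oplus\Lambda^{1,0},\qquad\pb(v,\beta)=(\pb v,\ \pb\beta+c_0\,\iota_v\p\omega)
\]
for a universal constant $c_0\neq0$. The metric becomes a multiple of the quadratic form $\beta(v)$. Since $J_-$ is parallel for this connection, it is a holomorphic orthogonal endomorphism of $Q$.

No holomorphic section $(Z,\beta)$ is isotropic. To see this, average the equation $\pb\beta=-c_0\iota_Z\p\omega$ to invariant forms, as in \cite{Uga}. This gives $bF^{1,1}=ic_0h\,\overline{F^{1,1}}$, where $b$ is the mean of $\beta(Z)$ and $h>0$ is the mean of the coefficient of $i\varphi\wedge\bar\varphi$ in $\omega$. So $b\ne0$.

The holomorphic sections $J_-(0,\eta_j)$ are isotropic, so they are again holomorphic $1$-forms. Thus $J_-$ preserves the horizontal distribution, and acts on it by a constant matrix commuting with $J_+$. On the vertical plane $J_-=\pm J_+$, and we may assume that the sign is positive. Then $\ker(J_++J_-)$ is a holomorphic subbundle of $T^{1,0}$ which projects isomorphically onto a constant subbundle on the base. It is therefore spanned by non-vertical holomorphic vector fields, so it is zero. Hence $J_-=J_+$, so $H_+=0$ and $X$ is K\"ahler. This is impossible for a nilmanifold which is not a torus.
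\end{proof}

\begin{theorem}\label{gk}
Let $X$ be a closed aspherical six-manifold with virtually solvable fundamental group, and let $(J_+,J_-,g)$ be a generalized K\"ahler structure on $X$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $(X,J_\pm)$ are finitely covered by complex tori;
\item[(ii)] a finite cover of $X$ is diffeomorphic to $S_M\times T^2$, and the structure is split.
\end{enumerate}
Both cases occur.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Propositions \ref{sign} and \ref{nil}, only $\R^6$ and $\mathfrak a^p$ remain. In the second case \eqref{SM} exhibits the cover as a flat principal torus bundle over $S_M$, which is smoothly trivial on a further finite cover.

By \cite{Hit}, $[J_+,J_-]$ is determined by a holomorphic section of
\[
\Lambda^2T^{1,0}=\OO_{\chi\chi_1}\oplus\OO_\chi\oplus\OO_{\chi_1}.
\]
Each component is a holomorphic function on $\HH\times\C^2$ invariant under $\ker\chi$, which acts cocompactly on the levels of $y$. By Liouville's theorem it depends only on $w$. It is invariant under a dense group of real translations, so it is constant. It vanishes because its character is non-trivial. So $[J_+,J_-]=0$.

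For the existence in case (ii), take $\omega=i(y^{-2}dw\wedge d\bar w+y\,d\zeta\wedge d\bar\zeta+dz\wedge d\bar z)$, and let $J_-$ have holomorphic coordinates $(w,\bar\zeta,z)$, as in \cite{FT}.
\end{proof}

\begin{corollary}
Let $G$ be a six-dimensional simply connected solvable Lie group with a lattice $\Gamma$. If $\Gamma\backslash G$ admits a generalized K\"ahler structure, invariant or not, then the nilradical of $G$ is abelian.
\end{corollary}
\begin{proof}
The lattice $\Gamma$ meets the nilradical in a lattice \cite[Chapter III]{Rag}. All nilpotent subgroups of $\Z^6$ and of $\pi_1(S_M)\times\Z^2$ are abelian.
\end{proof}

\section{Appendix}

The table summarizes Theorems \ref{main} and \ref{gk}. The last column refers to arbitrary structures on the underlying smooth manifold.

\begin{center}
\begin{tabular}{|l|c|l|l|}
\hline
Lie algebra & $b_1$ & Generator of $\chi(\Gamma)$ & Generalized K\"ahler\\
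\hline\hline
$\R^6$ & 6 & -- & yes\\
$\fh_8$ & 5 & -- & no\\
$\fh_2,\ \fh_4,\ \fh_5$ & 4 & -- & no\\
$\fs_{4.6}\oplus\R^2,\ \fs_{6.158}$ & 3 & real quadratic unit & no\\
$\mathfrak a^p$ & 3 & cubic unit with complex conjugates & yes, always split\\
$\fs^a_{6.164}$ & 1 & quartic Salem number & no\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BC} O. Baues, V. Cort\'es, Aspherical K\"ahler manifolds with solvable fundamental group, Geom. Dedicata 122 (2006).
\bibitem{Bea} A. Beauville, Annulation du $H^1$ pour les fibr\'es en droites plats, Lecture Notes in Math. 1507 (1992).
\bibitem{Bie} R. Bieri, Gruppen mit Poincar\'e-Dualit\"at, Comment. Math. Helv. 47 (1972).
\bibitem{Bis} J.-M. Bismut, A local index theorem for non-K\"ahler manifolds, Math. Ann. 284 (1989).
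\bibitem{BF} B. Brienza, A. Fino, SKT solvable Lie algebras with codimension two nilradical, arXiv:2407.02189.
\bibitem{CT} J. Carlson, D. Toledo, Harmonic mappings of K\"ahler manifolds to locally symmetric spaces, Publ. Math. IH\'ES 69 (1989).
\bibitem{Cat} F. Catanese, Deformation in the large of some complex manifolds, I, Ann. Mat. Pura Appl. 183 (2004).
\bibitem{Cav} G. Cavalcanti, Formality in generalized K\"ahler geometry, Topology Appl. 154 (2007).
\bibitem{CZ} S. Chen, F. Zheng, Fino--Vezzoni conjecture in arbitrary dimension, arXiv:2612.25977.
\bibitem{CR} I. Chiose, R. R\u{a}sdeaconu, Remarks on astheno-K\"ahler manifolds, Bott--Chern and Aeppli cohomology groups, Ann. Global Anal. Geom. 63 (2023).
\bibitem{CM} D. Conti, L. Marigliano, Pluriclosed and balanced metrics on compact complex manifolds, arXiv:2612.39756.
\bibitem{Del} P. Deligne, Th\'eorie de Hodge, II, Publ. Math. IH\'ES 40 (1971).
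\bibitem{Dim} A. Dimca, \emph{Singularities and topology of hypersurfaces}, Springer, 1992.
\bibitem{FOU} A. Fino, A. Otal, L. Ugarte, Six-dimensional solvmanifolds with holomorphically trivial canonical bundle, Int. Math. Res. Not. (2015).
\bibitem{FP1} A. Fino, F. Paradiso, Generalized K\"ahler almost abelian Lie groups, arXiv:2008.00458.
\bibitem{FP2} A. Fino, F. Paradiso, Hermitian structures on a class of almost nilpotent solvmanifolds, arXiv:2112.11960.
\bibitem{FP3} A. Fino, F. Paradiso, Hermitian structures on six-dimensional almost nilpotent solvmanifolds, preprint (2023).
\bibitem{FPS} A. Fino, M. Parton, S. Salamon, Families of strong KT structures in six dimensions, Comment. Math. Helv. 79 (2004).
\bibitem{FT} A. Fino, A. Tomassini, Non-K\"ahler solvmanifolds with generalized K\"ahler structure, J. Symplectic Geom. 7 (2009).
\bibitem{Gau} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, C. R. Acad. Sci. Paris 285 (1977).
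\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{Gua} M. Gualtieri, Generalized K\"ahler geometry, Comm. Math. Phys. 331 (2014).
\bibitem{Has} K. Hasegawa, Complex and K\"ahler structures on compact solvmanifolds, J. Symplectic Geom. 3 (2005).
\bibitem{Hit} N. Hitchin, Instantons, Poisson structures and generalized K\"ahler geometry, Comm. Math. Phys. 265 (2006).
\bibitem{Ino} M. Inoue, On surfaces of class VII$_0$, Invent. Math. 24 (1974).
\bibitem{JY} J. Jost, S.-T. Yau, A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry, Acta Math. 170 (1993).
\bibitem{Lub} M. L\"ubke, Einstein metrics and stability for flat connections on compact Hermitian manifolds, and a correspondence with Higgs operators in the surface case, Doc. Math. 4 (1999).
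\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{RT} Ren, Tang, A K\"ahler criterion for compact pluriclosed threefolds, arXiv:2612.20003.
\bibitem{Sam} J. H. Sampson, Applications of harmonic maps to K\"ahler geometry, Contemp. Math. 49 (1986).
\bibitem{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973).
\bibitem{Sim} C. Simpson, Lefschetz theorems for the integral leaves of a holomorphic one-form, Compositio Math. 87 (1993).
\bibitem{Uga} L. Ugarte, Hermitian structures on six-dimensional nilmanifolds, Transform. Groups 12 (2007).
\end{thebibliography}

\end{document}
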